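# A short proof of the zero-one laws in simultaneous and multiplicative Diophantine approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved that the sets of weighted and of multiplicatively approximable systems of linear forms, with or without coprimality conditions, have measure 0 or 1. He also proved that this measure is unchanged when the approximating functions are multiplied by constants. We prove all cases at once by averaging over the points of order dividing a large prime. The proof uses no ergodicity, density theorem, covering lemma, cross fibering principle or earlier zero-one law.

## 1. Introduction

Fix $n,m\ge1$. Throughout, $X$ is a real $n\times m$ matrix, $q\in\mathbb Z^n\setminus\{0\}$ and $p\in\mathbb Z^m$ are rows, and $|q|=\max_i|q_i|$. An integer *divides* a vector if it divides every entry. We write $\mu$ for Lebesgue measure on $[0,1]^{n\times m}$. The three classical conditions on a pair $(q,p)$ are

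$$\mathcal A:\ \text{none};\qquad \mathcal B:\ \gcd(q,p_j)=1\ \text{ for every } j;\qquad \mathcal C:\ \gcd(q,p)=1 .$$

Let $\mathcal F$ be one of them, and let $\Psi,\Psi_1,\dots,\Psi_m:\mathbb Z^n\setminus\{0\}\to[0,\infty)$ be arbitrary. Let $\mathcal F(\Psi_1,\dots,\Psi_m)$ and $\mathcal F^\times(\Psi)$ be the sets of $X$ for which, respectively,

$$|(qX+p)_j|<\Psi_j(q)\quad(1\le j\le m)\qquad\text{and}\qquad \prod_{j=1}^m|(qX+p)_j|<\Psi(q)$$

hold for infinitely many pairs $(q,p)$ satisfying $\mathcal F$.

**Theorem 1** (Li [8, Theorems 3.1–3.3, 4.1, 4.3]). *Each of the numbers*

$$\mu\big(\mathcal F(k_1\Psi_1,\dots,k_m\Psi_m)\big),\qquad \mu\big(\mathcal F^\times(k\Psi)\big)$$

*is $0$ or $1$, and is independent of $k_1,\dots,k_m,k>0$.*

### Previous work

The case $n=m=1$ is due to Cassels [4] for $\mathcal A$ and to Gallagher [5] for reduced fractions. Vilchinski [10] extended Gallagher's law to simultaneous approximation. Beresnevich and Velani [3] treated all $n,m$ when $\Psi_1=\dots=\Psi_m$. For unequal $\Psi_j$ they obtained the zero-one law for the union over all constants. Beresnevich, Haynes and Velani [2] deduced the multiplicative zero-one laws for $\mathcal A$ and $\mathcal B$ from the earlier laws by their cross fibering principle. Theorem 1 contains these results and answers Questions 2 and 5 of [3].

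The simplest proof of the whole theorem that I know of is Li's. It has five parts.

1. Approximating functions that are not $o(|q|)$ are handled separately.
2. Neighbourhoods of hyperplanes are covered by balls. Cassels' lemma in $\mathbb R^n$, a consequence of Lebesgue's density theorem, is then applied.
3. The ergodicity of the maps $x\mapsto sx+e/s \pmod 1$ is invoked.
4. For each prime $s$, the set is split into three limsup sets, according as $s\nmid q$, $s\,\|\,q$ or $s^2\mid q$. Each has its own transformations. A further density argument then gives the law for one linear form.
5. The cases with $m$ forms are reduced to this one on fibres, and are completed by [3, Theorem 4] or by cross fibering.

Parts 3 and 4 are Gallagher's argument, which is also the one used in [3], in Harman's book [7] and in Nash's formalisation [9]. General versions of the scaling statement in part 2 appear in [1].

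### What is new

Theorem 1 is Li's, and the contribution here is the proof. Its main point is Section 3, where one averaging argument replaces parts 3, 4 and 5. I have not found this argument in the literature, even for $n=m=1$. Parts 1 and 2 become a single argument on a line (Section 2). Beyond the basic properties of Lebesgue measure, we need only Fubini's theorem, the convergence Borel–Cantelli lemma and the density of continuous functions in $L^1$.

Several ideas are inherited. Taking the union over all constants and then using dilations and rational translations goes back to Cassels and Gallagher. Rescaling one coordinate at a time is as in Li's paper. Lemmas 3 and 4 below are known facts, included with short proofs.

### One statement for all cases

Call $D\subset\mathbb R^m$ *solid* if $y\in D$ and $|z_j|\le|y_j|$ for all $j$ imply $z\in D$. Such targets were considered by Gallagher [6]. Given $q$, call $p'\in\mathbb Z^m$ a *substitute* for $p$ if it creates no new common prime with $q$. That is, for each $j$, every prime dividing both $q$ and $p'_j$ also divides $p_j$.

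**Theorem 2.** *For each pair $(q,p)$ let $D(q,p)\subset\mathbb R^m$ be open and solid, possibly empty. Suppose that*

$$D(q,p)\subset D(q,p')\quad\text{whenever $p'$ is a substitute for $p$.}\tag{1}$$

*Let $W(D)$ be the set of $X$ for which $qX+p\in D(q,p)$ has solutions with $|q|$ arbitrarily large. Then $\mu(W(kD))$ is $0$ or $1$, and is independent of $k>0$.*

**Deduction of Theorem 1.** Each of $\mathcal A,\mathcal B,\mathcal C$ is preserved when $p$ is replaced by a substitute. So (1) holds if we take $D(q,p)$ empty when $\mathcal F$ fails, and otherwise equal to

$$\{y:|y_j|<\Psi_j(q)\text{ for all }j\}\qquad\text{or}\qquad\Big\{y:\prod_j|y_j|<\Psi(q)\Big\}.$$

In the first case, for given $X$, each $q$ admits only finitely many $p$. Hence $\mathcal F(k_1\Psi_1,\dots,k_m\Psi_m)$ lies between $W((\min k_j)D)$ and $W((\max k_j)D)$.

In the second case, discard the null set of $X$ for which some $qX$ has an integer entry. For fixed $X$ and $q$ the factors $|(qX+p)_j|$ are then bounded away from $0$, so again only finitely many $p$ occur. Hence $\mathcal F^\times(k\Psi)=W(k^{1/m}D)$ up to a null set. ∎

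The rest of the paper proves Theorem 2. Note that $W(D)=\bigcap_N U_N$, where

$$U_N=\{X:\ qX+p\in D(q,p)\text{ for some }(q,p)\text{ with }|q|\ge N\}$$

is open. For an integer matrix $K$, the vector $p-qK$ is a substitute for $p$. So $W(D)$ is periodic modulo $1$, and we may regard $\mu$ as Haar measure on the torus $(\mathbb R/\mathbb Z)^{n\times m}$. By solidity, $W(kD)$ increases with $k$.

## 2. The constant does not matter

The first lemma is a form of the fact that the gaps between integers coprime to $q$ are $o(q)$ [5, Lemma 1].

**Lemma 3.** *Given $q,p,j$ and $x\in\mathbb R$, there is a substitute $p'$ for $p$, differing from $p$ at most in the $j$th entry, with $|x+p'_j|=o(|q|)$. The estimate is uniform as $|q|\to\infty$.*

*Proof.* If no prime divides $q$, take $p'_j$ to be an integer nearest to $-x$. Otherwise let $s$ be the largest prime dividing $q$, and let $r$ be the product of the other primes dividing $q$. Any term of the progression $p_j+r\mathbb Z$ that is not divisible by $s$ gives a substitute. No two consecutive terms are both divisible by $s$, so such a term lies within $r$ of $-x$.

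Finally, $r\le s!$ and $r\le|q|/s$. Hence $r\le\max(S!,\,|q|/S)$ for every $S\in\mathbb N$, and so $r=o(|q|)$. ∎

The second lemma is the essence of Cassels' lemma [4, Lemma 9]. It is immediate from Lebesgue's density theorem, but does not need it.

**Lemma 4.** *Let $U\subset\mathbb R$ be open. The set of $x\notin U$ such that $U$ contains the segment from $x+h$ to $x+2h$ for some arbitrarily small real numbers $h$ is null.*

*Proof.* The statement is local, so assume that $U$ is bounded, with component intervals $I_1,I_2,\dots$. Ignoring their countably many endpoints, we may assume that $x$ has positive distance from each $I_\nu$. Each of the segments lies in some $I_\nu$, and then

$$\operatorname{dist}(x,I_\nu)\le|h|\le|I_\nu|.$$

As $h\to0$, infinitely many different $\nu$ must occur. So $x$ lies in infinitely many of the intervals $\{z:\operatorname{dist}(z,I_\nu)\le|I_\nu|\}$. Their total length is $3|U|<\infty$, and the Borel–Cantelli lemma applies. ∎

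**Proof that $\mu(W(kD))$ is independent of $k$.** Fix $j$, and obtain $D^*$ from $D$ by stretching the $j$th coordinate by the factor $2$. Then $D^*\supset D$, and $D^*$ also satisfies the hypotheses of Theorem 2. It suffices to show that $W(D^*)\setminus W(D)$ is null. Indeed, stretching each coordinate in turn then gives $\mu(W(2D))=\mu(W(D))$. We apply this to $2^aD$ for all $a\in\mathbb Z$ and use monotonicity in $k$.

Write $W(D^*)=V_1\cup\dots\cup V_n$, where the Borel set $V_i$ is defined like $W(D^*)$ but using only those $q$ with $|q_i|=|q|$. We must show that each $V_i\setminus U_N$ is null.

Let $X\in V_i\setminus U_N$, and take a sequence of solutions

$$y=qX+p\in D^*(q,p),\qquad N\le|q_i|=|q|\to\infty .$$

Whenever Lemma 3, with $x=(qX)_j$, offers a smaller value of $|y_j|$, replace $p$ by that substitute. By solidity and (1), we still have a solution. Thus we may assume that $h=-y_j/(2q_i)$ tends to $0$.

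Let $E$ be the matrix with $1$ in position $(i,j)$ and $0$ elsewhere. The vector $q(X+thE)+p$ is $y$ with $y_j$ replaced by $(1-t/2)y_j$. For $1\le t\le2$ it therefore lies in $D(q,p)$, and so $X+thE\in U_N$. By Lemma 4, every line in direction $E$ meets $V_i\setminus U_N$ in a null set. By Fubini's theorem, $V_i\setminus U_N$ is null. ∎

## 3. The measure is zero or one

Put $W=\bigcup_{k\in\mathbb N}W(kD)$ and $\alpha=\mu(W)$. By Section 2, $\mu(W(kD))=\alpha$ for all $k>0$. For a prime $s$, choose $J$ uniformly at random from $\{0,\dots,s-1\}^{n\times m}$ and put

$$f_s(X)=\mathbb P(X+J/s\in W).$$

This is a Riemann sum for the indicator function of $W$, and

$$\|f_s-\alpha\|_{L^1(\mu)}\to0\qquad(s\to\infty).\tag{2}$$

Indeed, the Riemann sums of a continuous function on the torus converge uniformly to its integral. Continuous functions are dense in $L^1$, and averaging translates does not increase the $L^1$ norm.

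**Lemma 5.** *If $X\in W$, then $sX\in W$ or $f_s(X)\ge1-m/s$.*

*Proof.* Take $k$ and a sequence of solutions $qX+p\in kD(q,p)$ with $|q|\to\infty$. If $s\nmid q$, then $sp$ is a substitute for $p$, so

$$q(sX)+sp\in skD(q,sp).$$

If this happens infinitely often, then $sX\in W$.

We may therefore assume that $s\mid q$ throughout. Put $u=q/s$ and $p'=p-uJ$, so that

$$q(X+J/s)+p'=qX+p .\tag{3}$$

We have $p'\equiv p$ modulo every prime dividing $u$. So the only possible new common prime is $s$, and only when $s\nmid u$. In that case each of the $m$ entries of $p'$ is uniformly distributed modulo $s$, so it is divisible by $s$ with probability $1/s$. In every case, then, the set of $J$ for which $p'$ is a substitute for $p$ has probability at least $1-m/s$.

There are only finitely many possible sets of $J$, so the same set occurs for infinitely many of our solutions. For each $J$ in that set, (1) and (3) give $X+J/s\in W$. ∎

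**Proof that $\alpha\in\{0,1\}$.** Suppose that $sX\notin W$. Replacing $X$ by a translate $X+J/s$ changes neither $f_s(X)$ nor $sX$ modulo $1$. If none of these translates lies in $W$, then $f_s(X)=0$. If one does, then Lemma 5 applied to it gives $f_s(X)\ge1-m/s$.

The map $X\mapsto sX$ preserves $\mu$, so this alternative holds on a set of measure $1-\alpha$. Therefore

$$\|f_s-\alpha\|_{L^1(\mu)}\ \ge\ (1-\alpha)\min\Big(\alpha,\ 1-\alpha-\frac ms\Big).$$

Let $s\to\infty$ through the primes. By (2), we get $(1-\alpha)\min(\alpha,1-\alpha)=0$, so $\alpha\in\{0,1\}$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Remarks

**Why the proof is shorter.** Gallagher's method looks for exact invariance. When $s\,\|\,q$, translation by $1/s$ can destroy coprimality, and this forces a third limsup set and the maps $x\mapsto sx+1/s$. But at most a proportion $m/s$ of the translations fail, and this loss vanishes as $s\to\infty$. Moreover, these translations permute each fibre of $X\mapsto sX$. So the one limit (2) handles dilations and translations together, and no map is ever iterated. Section 3 never uses the shape of the targets, which is why cross fibering is unnecessary.

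**Li's key lemma is also a special case.** In [8, Lemma 2.1] one is given a set $\omega(q)$ of divisors of $\gcd(q)$ and radii $M_q(\gamma)$ for $\gamma\in\omega(q)$. Take $m=1$, and let $D(q,p)$ be the union of the intervals $(-M_q(\gamma),M_q(\gamma))$ over those $\gamma\in\omega(q)$ that are coprime to $p$. Then (1) holds, and Theorem 2 gives that lemma.
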